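\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\mdim}{mdim}

\begin{document}
\title[A short proof of the algebraic Garden of Eden theorem]
{A short proof of the Garden of Eden theorem for symbolic algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be an algebraic cellular automaton over an amenable group whose alphabet is an
irreducible complete variety over an algebraically closed field.
Ceccherini-Silberstein, Coornaert, and Phung proved that surjectivity of $\tau$ is equivalent to
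$(*)$-pre-injectivity. We give a short self-contained proof of their theorem.
Both directions come from a single dimension count in a finite subset of the group.
Chow's lemma and hyperplane sections are replaced by the remark that an affine open set
contains no complete subvariety of positive dimension.
A variant of the argument shows that, when completeness is dropped,
$(*)$-pre-injectivity is equivalent to Zariski density of the image.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite[8.J]{gromov}, Gromov asked for a Garden of Eden theorem in the proalgebraic category.
The classical theorem, due to Moore~\cite{moore} and Myhill~\cite{myhill}, says that
surjectivity and pre-injectivity are equivalent for cellular automata over $\Z^n$ with a finite
alphabet. It holds over every amenable group~\cite{cms} and has a linear
counterpart~\cite{cc-linear}. Ceccherini-Silberstein, Coornaert, and Phung~\cite{ccp} answered
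Gromov's question for alphabets that are irreducible complete varieties.
The purpose of this note is to give a simpler proof of their result.
We begin with the definitions needed to state it.
\par
Throughout, $G$ is a group, $K$ is an algebraically closed field, $X$ is an
\emph{algebraic variety} over $K$ (a $K$-scheme of finite type), and $A \coloneqq X(K)$.
Finite powers of $A$ carry the Zariski topology, and $\dim$ is the Krull dimension.
The elements of $A^G$ are called \emph{configurations}, and $G$ acts on them by
$(gc)(h) \coloneqq c(g^{-1}h)$. For $\Gamma \subset A^G$ and $F \subset G$, we put
$\Gamma_F \coloneqq \{c\vert_F : c \in \Gamma\}$.
An \emph{algebraic cellular automaton} over $(G,X,K)$ is a map $\tau \colon A^G \to A^G$
of the form
\[
\tau(c)(g) = \mu((g^{-1}c)\vert_M),
\]
where the \emph{memory set} $M \subset G$ is finite and $\mu \colon A^M \to A$ comes from a
$K$-morphism $X^M \to X$. Such a map commutes with the action of $G$.
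We may enlarge $M$ at will by composing $\mu$ with a projection, and we always take
$1_G \in M = M^{-1}$.
\par
Let $F \subset G$ be finite. For $D \subset A^F$ and $p \in A^{G \setminus F}$, write
$D_p \coloneqq D \times \{p\} \subset A^G$. The configurations in $\tau(D_p)$ all agree outside
$FM$, and $\dim(\tau(D_p))$ means the dimension of $\tau(D_p)_{FM}$, which does not depend on
the choice of $M$. The automaton $\tau$ is called
\begin{itemize}
\item
\emph{pre-injective} if it is injective on each of the sets $(A^F)_p$;
\item
\emph{$(*)$-pre-injective} if, for every finite $F \subset G$ and every closed subset
$H \subsetneq A^F$, there is some $p$ with $\tau(H_p) \neq \tau((A^F)_p)$;
\item
\emph{$(**)$-pre-injective} if, for every finite $F \subset G$, there is some $p$ with
$\dim(\tau((A^F)_p)) \geq \dim(A^F)$.
\end{itemize}
The last two notions come from~\cite[Definition~6.1]{ccp}.
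When $G$ is amenable with F\o lner net $\FF = (F_i)_{i \in I}$
(see Section~\ref{sec:background}), the \emph{algebraic mean dimension} of
$\Gamma \subset A^G$ is
$\mdim_\FF(\Gamma) \coloneqq \limsup_i \dim(\Gamma_{F_i})/|F_i|$.
\par
The main result of~\cite{ccp} is the following (it is Theorem~7.1 there, and contains
Theorems~1.1 and~1.4).

\begin{theorem}
\label{t:goe}
Let $\tau$ be an algebraic cellular automaton over $(G,X,K)$, with $G$ amenable and $X$
irreducible and complete. Then these four properties are equivalent:
\begin{enumerate}[\rm (a)]
\item $\tau$ is surjective;
\item $\tau$ is $(*)$-pre-injective;
\item $\tau$ is $(**)$-pre-injective;
\item $\mdim_\FF(\tau(A^G)) = \dim(X)$ for one, or equivalently every, F\o lner net $\FF$.
\end{enumerate}
All of them hold when $\tau$ is pre-injective.
\end{theorem}

Our proof also gives~\cite[Theorem~1.3]{ccp}, in which $X$ need not be complete.

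\begin{theorem}
\label{t:moore}
If $G$ is amenable and $X$ is irreducible, then surjective algebraic cellular automata over
$(G,X,K)$ are $(*)$-pre-injective.
\end{theorem}

We know of no proof of Theorem~\ref{t:goe} other than the original one.
It is reported in the survey~\cite{survey}, and Phung's theorems for algebraic
groups~\cite{phung-sofic,phung-dual} build on its mean dimension estimates.
We keep its guiding idea, which is to run the count of Moore and Myhill with dimensions in
place of cardinalities. The simplifications are the following.
\par
The geometric difficulty is the implication (b)$\implies$(c). One needs a proper closed subset
$H \subset A^F$ meeting all the fibers of a family of morphisms indexed by $p$, and $H$ must not
depend on $p$. In~\cite[Lemma~6.3 and Proposition~6.4]{ccp}, it is obtained by choosing a
projective model of $X^F$ with Chow's lemma, pushing forward a hyperplane section, and applying
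the projective dimension theorem. We observe that \emph{the complement of any non-empty affine
open subset will do}. No projective geometry is needed.
\par
On the dynamical side, the proof in~\cite{ccp} uses tilings of the whole group and an estimate
of their density, the monotonicity of mean dimension under $\tau$, and an application of Zorn's
lemma to modify a configuration on infinitely many tiles. None of these is needed here.
We construct one closed subset $W_F \subset A^{FM}$ whose dimension is smaller than that of
$A^F$ (Lemma~\ref{l:count}). The automaton induces maps $A^F \to A^{FM}$ and $A^{FM} \to A^F$.
If (a) fails, the former take their values in such a set $W_F$. If (b) fails, the latter takes
all its values already on such a set $W_F$.
\par
Finally, the passage from finite subsets to the whole group relies in~\cite{ccp} on the closed
image theorem of~\cite{ccp-inj}, which is deduced from Stone's theorem on inverse limits.
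We prove the case we need directly, by constructing a preimage one coordinate at a time.
\par
Let us call $\tau$ \emph{dominant} if $\tau(A^G)_F$ is dense in $A^F$ for every finite
$F \subset G$. Our choice of $H$ can be adapted to non-complete varieties. This gives the
following complement, which we have not found in the literature.

\begin{theorem}
\label{t:dominant}
Let $\tau$ be an algebraic cellular automaton over $(G,X,K)$, with $G$ amenable and $X$
irreducible. Then each of the properties {\rm (b)}, {\rm (c)}, {\rm (d)} holds if and only if
$\tau$ is dominant.
\end{theorem}

Section~\ref{sec:background} lists the textbook facts that we use.
Section~\ref{sec:ca} passes from dominance to surjectivity, and
Section~\ref{sec:dimension} contains the dimension count and the choice of $H$.
Theorems~\ref{t:goe} and~\ref{t:moore} are deduced in Section~\ref{sec:main}.
Theorem~\ref{t:dominant}, on which nothing else depends, is proved in
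Section~\ref{sec:non-complete}. For $G$ amenable and $X$ irreducible and complete,
the argument is the cycle below.
\[
\begin{tikzcd}[column sep=4.2em, row sep=3em]
\text{(a)} \arrow[r, Rightarrow]
& \text{(d)} \arrow[r, Rightarrow, "\text{Prop.~\ref{p:moore}}"]
& \text{(b)} \arrow[d, Rightarrow, "\text{ Prop.~\ref{p:affine}}"] \\
\text{dominant} \arrow[u, Rightarrow, "\text{Prop.~\ref{p:compact} }"]
& & \text{(c)} \arrow[ll, Rightarrow, "\text{Prop.~\ref{p:myhill}}"]
\end{tikzcd}
\]

\section{Background material}
\label{sec:background}

\subsection{Algebraic varieties}
As $K$ is algebraically closed, we identify varieties with their sets of $K$-points.
Closed subsets are given their reduced structure, and irreducible varieties are non-empty.
We use four standard facts (see~\cite[Chapters~5, 10, 12, and~14]{gw}
or~\cite[Sections~II.3 and~II.4]{hartshorne}).
\begin{enumerate}[\rm (V1)]
\item
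Varieties are Noetherian spaces of finite dimension. Finite products preserve irreducibility
and completeness, and the dimension of a product of non-empty varieties is the sum of the
dimensions. Dimension is monotone under inclusion, and drops strictly on passing from an
irreducible variety to a proper closed subset.
\item
A morphism of varieties $\varphi \colon V \to V'$ satisfies
$\dim(\varphi(V)) = \dim(\overline{\varphi(V)}) \leq \dim(V)$.
If $V$ is irreducible, each non-empty fiber of $\varphi$ has dimension at least
$\dim(V) - \dim(\varphi(V))$.
\item
A morphism between complete varieties maps closed subsets to closed subsets.
\item
A variety that is both complete and affine is finite. Hence a closed subset of a complete
variety is finite if it lies in an affine open subset.
\end{enumerate}

\subsection{Amenable groups}
A \emph{F\o lner net} for $G$ is a net $(F_i)_{i \in I}$ of non-empty finite subsets with
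$|F_i \setminus F_i g|/|F_i| \to 0$ for each $g \in G$, and $G$ is \emph{amenable} if it has
one. Since $|F_i g \setminus F_i| = |F_i \setminus F_i g|$, such a net satisfies
\begin{equation}
\label{e:folner}
\lim_i \frac{|F_i M|}{|F_i|} = 1 \quad \text{for every non-empty finite } M \subset G.
\end{equation}

\section{Algebraic cellular automata and surjectivity}
\label{sec:ca}

From now on, $\tau$ is an algebraic cellular automaton over $(G,X,K)$ with memory set $M$,
the variety $X$ is irreducible of dimension $d$, and $\Gamma \coloneqq \tau(A^G)$.
\par
Let $F \subset G$ be finite. By (V1), $A^F$ is irreducible of dimension $d|F|$.
As $\tau(c)(g)$ depends only on $c\vert_{gM}$, we can define, for $p \in A^{G \setminus F}$,
\begin{align*}
\tau_F &\colon A^{FM} \to A^F, & \tau_F(c\vert_{FM}) &\coloneqq \tau(c)\vert_F, \\
\tau_{F,p} &\colon A^F \to A^{FM}, & \tau_{F,p}(u) &\coloneqq \tau(u,p)\vert_{FM}.
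\end{align*}
These are morphisms: each coordinate of $\tau_F$ is a projection followed by $\mu$, and
$\tau_{F,p}$ is obtained from $\tau_{FM}$ by fixing the variables outside $F$.
The image of $\tau_F$ is $\Gamma_F$. Outside $FM$, the configuration $\tau(u,p)$ does not
depend on $u$, so that
\begin{equation}
\label{e:fibers}
\tau(u,p) = \tau(u',p) \iff \tau_{F,p}(u) = \tau_{F,p}(u').
\end{equation}
\par
The next statement also follows from the closed image theorem of~\cite{ccp-inj}.
The proof below imitates a well-known proof of Tychonoff's theorem (cf.~\cite{chernoff}).

\begin{proposition}
\label{p:compact}
If $X$ is complete and $\tau$ is dominant, then $\tau$ is surjective.
\end{proposition}

\begin{proof}
Each $\tau_F$ has dense image, so it is onto by (V3). Fix $y \in A^G$.
For $S \subset G$, $q \in A^S$, and $F \subset G$ finite, consider the closed set
\[
Y(q,F) \coloneqq \{u \in A^{FM} : \tau_F(u) = y\vert_F \text{ and } u = q \text{ on } S \cap FM\}.
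\]
If $F \subset F'$, restriction maps $Y(q,F')$ into $Y(q,F)$.
Call $q$ \emph{admissible} if $Y(q,F) \neq \varnothing$ for all $F$.
The empty map is admissible. So is the union of a chain of admissible maps, because $Y(q,F)$
involves only finitely many values of $q$. By Zorn's lemma, some admissible $q \in A^S$ has no
proper admissible extension.
\par
Suppose that there exists $g \in G \setminus S$. For finite $F \ni g$, the sets
$B_F \coloneqq \{u(g) : u \in Y(q,F)\}$ are non-empty, are closed in $A$ by (V3), and decrease as
$F$ grows. As $A$ is Noetherian, one of them, say $B_{F_0}$, is minimal. Choose
$a \in B_{F_0}$. Then $a \in B_{F_0 \cup F}$ for every finite $F$, so extending $q$ by
$g \mapsto a$ gives an admissible map, a contradiction.
Hence $S = G$, and admissibility says that $\tau(q) = y$.
\end{proof}

\section{Dimension and weak pre-injectivity}
\label{sec:dimension}

Let $E \subset M$ and let $Z$ be a non-empty proper closed subset of $A^E$
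(so that $E \neq \varnothing$). For $t \in G$, let $tZ \subset A^{tE}$ be the translate of $Z$.
For each finite $F \subset G$, choose a maximal subset $T \subset F$ such that the sets $tE$,
$t \in T$, are pairwise disjoint. These sets lie in $FM$, and we define
\begin{equation}
\label{e:W}
W_F(Z) \coloneqq A^{FM \setminus TE} \times \prod_{t \in T} tZ,
\end{equation}
a closed subset of $A^{FM}$. The following finite form of~\cite[Lemma~5.2]{ccp} rests on the
usual maximal packing argument (cf.~\cite{weiss}).

\begin{lemma}
\label{l:count}
For every F\o lner net $(F_i)_{i \in I}$, one has
$\limsup_i \dim(W_{F_i}(Z))/|F_i| < d$.
\end{lemma}

\begin{proof}
By maximality of $T$, each set $gE$ with $g \in F$ meets $TE$.
Thus $F \subset TEE^{-1}$ and $|T| \geq |F|/|E|^2$.
By (V1), we have $\dim(Z) \leq d|E| - 1$ and therefore
\[
\dim(W_F(Z)) \leq d|FM| - |T| \leq d|FM| - |F|/|E|^2.
\]
In view of~\eqref{e:folner}, the upper limit is at most $d - 1/|E|^2$.
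\end{proof}

We apply the lemma twice, first in the source of $\tau$ and then in its target.

\begin{proposition}
\label{p:moore}
If $\mdim_\FF(\Gamma) = d$ for some F\o lner net $\FF$, then $\tau$ is $(*)$-pre-injective.
\end{proposition}

\begin{proof}
Otherwise, there are a finite $E \subset G$ and a closed $H \subsetneq A^E$, necessarily
non-empty, with $\tau(H_p) = \tau((A^E)_p)$ for all $p$. Enlarge $M$ so that $E \subset M$.
By equivariance, given $t \in G$, any configuration can be modified on $tE$ alone, without
changing its image under $\tau$, so that its restriction to $tE$ lies in $tH$.
\par
Let $F \subset G$ be finite and let $T$ be as in~\eqref{e:W}. Starting from any $c \in A^G$, make
this modification for each $t \in T$ in turn. As the sets $tE$ are disjoint, we end with a
configuration $c'$ such that $\tau(c') = \tau(c)$ and $c'\vert_{FM} \in W_F(H)$.
Hence $\Gamma_F = \tau_F(W_F(H))$, and $\dim(\Gamma_F) \leq \dim(W_F(H))$ by (V2).
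Lemma~\ref{l:count} now gives $\mdim_\FF(\Gamma) < d$, a contradiction.
\end{proof}

\begin{proposition}
\label{p:myhill}
If $G$ is amenable and $\tau$ is $(**)$-pre-injective, then $\tau$ is dominant.
\end{proposition}

\begin{proof}
Otherwise, $Z \coloneqq \overline{\Gamma_E} \neq A^E$ for some finite $E \subset G$.
Enlarge $M$ so that $E \subset M$. By Lemma~\ref{l:count}, there is a finite $F \subset G$ with
$\dim(W_F(Z)) < d|F|$. As $\Gamma$ is $G$-invariant, we have $\Gamma_{tE} \subset tZ$ for all
$t \in G$, and so $\Gamma_{FM} \subset W_F(Z)$. Thus, for every $p \in A^{G \setminus F}$,
\[
\dim(\tau((A^F)_p)) \leq \dim(\Gamma_{FM}) \leq \dim(W_F(Z)) < \dim(A^F),
\]
which contradicts $(**)$-pre-injectivity.
\end{proof}

It remains to connect the two weak forms of pre-injectivity.

\begin{proposition}
\label{p:affine}
If $X$ is complete and $\tau$ is $(*)$-pre-injective, then $\tau$ is $(**)$-pre-injective.
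\end{proposition}

\begin{proof}
Otherwise, there is a finite $F \subset G$ with $\dim(\tau_{F,p}(A^F)) < \dim(A^F)$ for all $p$.
Let $U$ be a non-empty affine open subset of $A^F$ and put $H \coloneqq A^F \setminus U$.
Every non-empty fiber of every $\tau_{F,p}$ is closed in $A^F$, and is infinite by (V2).
By (V4), it is not contained in $U$, so it meets $H$.
By~\eqref{e:fibers}, this means that $\tau(H_p) = \tau((A^F)_p)$ for all $p$,
which contradicts $(*)$-pre-injectivity.
\end{proof}

\section{Proofs of the main results}
\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{t:goe} and~\ref{t:moore}]
If (a) holds, then $\Gamma_F = A^F$ for all $F$, so (d) holds for every F\o lner net.
If (d) holds for one F\o lner net, then (b) holds by Proposition~\ref{p:moore}.
Completeness has not been used so far, so Theorem~\ref{t:moore} is proved.
When $X$ is complete, (b) implies (c) by Proposition~\ref{p:affine}, and (c) implies (a) by
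Propositions~\ref{p:myhill} and~\ref{p:compact}.
Finally, if $\tau$ is injective on $(A^F)_p$, then $\tau(H_p) \neq \tau((A^F)_p)$ for every
$H \subsetneq A^F$. Hence pre-injectivity implies~(b).
\end{proof}

\section{Non-complete varieties}
\label{sec:non-complete}

Without completeness, an infinite fiber may lie inside $U$. We catch such fibers by adding to
$H$ finitely many level sets of the coordinates on $U$. The number of level sets required is
bounded by the standard uniform finiteness property of algebraically closed fields, whose proof
we include. For a single morphism, the existence of a proper closed subset meeting all fibers
is~\cite[Lemma~8.2]{phung-sofic}. The point here is again that $H$ does not depend on $p$.

\begin{proposition}
\label{p:general}
Proposition~\ref{p:affine} holds for every irreducible variety $X$.
\end{proposition}

\begin{proof}
Take $F$ and $U$ as in the proof of Proposition~\ref{p:affine}. The non-empty fibers of the maps
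$\tau_{F,p}$ are still infinite, and it suffices to find a closed $H \subsetneq A^F$ meeting all
of them. These fibers are among the sets
\[
\Phi_s \coloneqq \{u \in A^F : \tau_{FM}(u,q) = v\}, \qquad
s = (q,v) \in P \coloneqq A^{FM^2 \setminus F} \times A^{FM}.
\]
Embedding $U$ in an affine space and discarding the constant coordinates, we get non-constant
regular functions $x_1,\dots,x_n$ on $U$ that separate its points. The set
\[
R_j \coloneqq \{(s,\lambda) \in P \times K : \lambda \in x_j(\Phi_s \cap U)\}
\]
is the image of the morphism $(u,q) \mapsto (q,\tau_{FM}(u,q),x_j(u))$ defined on
$U \times A^{FM^2 \setminus F}$. By Chevalley's theorem~\cite[Exercise~II.3.19]{hartshorne}, the
image of a morphism of varieties is a Boolean combination of closed sets.
Therefore, over each member of a finite affine open cover of $P$, each $R_j$ is a Boolean
combination of the zero sets of finitely many polynomials in $\lambda$ whose coefficients are
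regular functions of $s$. Let $N$ be the sum of the degrees of all these polynomials.
For fixed $s$, those that do not vanish identically have at most $N$ roots altogether, and
away from these roots the truth of $(s,\lambda) \in R_j$ does not depend on $\lambda$.
Thus $x_j(\Phi_s \cap U)$ is finite or misses at most $N$ elements of $K$.
\par
Choose $\Lambda \subset K$ with $N+1$ elements and put
\[
H \coloneqq (A^F \setminus U) \cup \bigcup_{j=1}^n x_j^{-1}(\Lambda).
\]
The complement of $H$ is the intersection of the finitely many non-empty open subsets
$\{x_j \neq \lambda\}$, $\lambda \in \Lambda$, of the irreducible variety $U$.
Hence $H$ is closed and proper. If an infinite fiber $\Phi_s$ does not meet $A^F \setminus U$,
then some $x_j$ takes infinitely many values on it, and therefore takes a value in $\Lambda$.
So every infinite fiber meets $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dominant}]
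If $\tau$ is dominant, then $\dim(\Gamma_F) = d|F|$ for all finite $F$ by (V2), so (d) holds for
every F\o lner net. Propositions~\ref{p:moore}, \ref{p:general}, and~\ref{p:myhill} lead from
(d), for any one F\o lner net, to (b), then to (c), and back to dominance.
\end{proof}

\begin{remark}
Dominance cannot be replaced by surjectivity in Theorem~\ref{t:dominant}. The automaton on
$K^\Z$ given by $\tau(c)(n) = c(n)c(n+1)$ is dominant, but no configuration in its image contains
the word $1,0,1$ (see~\cite[Example~8.4]{ccp}). Whether pre-injectivity forces surjectivity for
non-complete varieties is asked in~\cite[Question~1]{ccp}, and is not settled here.
\end{remark}

\end{document}
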